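\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\step}[1]{\textbf{\textit{#1}}}

\title[The sharp regularity threshold for singular sets]
{The sharp regularity threshold for singular sets of Dirichlet heat flows at large time}
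\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how regular the coefficients of a Dirichlet heat flow must be for its spatial singular set to have codimension two at all large times. The answer is an integer $k(P)$, defined algebraically from the leading polynomial $P$ of the limiting eigenfunction. For coefficients in $C^{k(P),\alpha}$, with any $\alpha>0$, we prove a codimension-two Minkowski estimate, uniform in time and valid up to the boundary. For every $P$, in every dimension $n\ge2$, we construct coefficients in $C^{k(P)}$ for which the singular set contains a hypersurface at arbitrarily large times. The largest threshold for vanishing order $m$ grows like $m^2$. In particular, the smoothness assumption in a recent theorem of Chen and Wang cannot be replaced by any fixed class $C^k$, even in the plane.
\end{abstract}

\maketitle

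\section{Introduction}

Fix a bounded domain $\Omega\subset\R^n$, $n\ge2$, with smooth boundary, and a real symmetric, uniformly elliptic matrix $A(x)$ on $\overline\Omega$. Write $L=-\dv(A\nabla)$ for the associated Dirichlet operator. We study the solution $u=e^{-tL}u_0$ of
\begin{equation}\label{eq:heat}
\begin{cases}
\partial_tu=\dv(A(x)\nabla u)&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\partial\Omega\times(0,\infty),
\end{cases}
\end{equation}
with real initial data $0\ne u_0\in L^2(\Omega)$. The singular sets of a function and of a time slice are
\[
\Sigma(w)=\{x\in\overline\Omega:w(x)=0,\ \nabla w(x)=0\},\qquad
\Sigma_t=\Sigma(u(\cdot,t)).
\]
If $\lambda_*$ is the lowest eigenvalue present in $u_0$, then $e^{\lambda_*t}u(\cdot,t)$ converges to a nonzero eigenfunction $\Phi$. Motivated by Angenent's one-dimensional theorem \cite{An}, Jiang and Wang asked the following question (see \cite[Section 1]{CW}): \emph{does the singular set have dimension at most $n-2$ at every sufficiently large time?}

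For elliptic equations, the codimension-two property needs little regularity. Han \cite{Han} proved rectifiability of singular sets. Finiteness of the $\mathcal H^{n-2}$ measure was shown for smooth coefficients in \cite{HHL,HHHN}. Naber and Valtorta \cite{NV} obtained Minkowski estimates for Lipschitz coefficients. Under a doubling assumption, these were extended to H\"older and Dini coefficients in \cite{HJ1,JW}.

For parabolic equations with Lipschitz coefficients, Huang and Jiang \cite{HJ2} bounded the nodal set of each time slice, and Hallgren, Koirala and Ma \cite{HKM} estimated the singular set in space-time. Neither result gives codimension two at every time. The closest earlier work is that of Chen and Wang \cite{CW}. They proved that $\mathcal H^{n-2}(\Sigma_t)$ is bounded for large $t$ when $A\in C^\infty(\overline\Omega)$. They also gave a counterexample with $n=3$ and $A\in C^{1,\gamma}$, $\gamma<1/2$. We locate the transition between these two behaviors. It is governed by the order to which $\Phi$ can be approximated by functions with a double factor.

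\begin{definition}
Let $\J_N$ be the space of real polynomials on $\R^n$ of degree at most $N$, and let $j^Nv\in\J_N$ be the Taylor polynomial of $v$ at $0$. Let $\Q_N$ be the closure in $\J_N$ of
\[
\{j^N(f^2g):f,g\text{ smooth near }0,\ f(0)=0\}.
\]
For a homogeneous polynomial $P$, put
\[
k(P)=\min\{k\ge0:j^{k+2}P\notin\Q_{k+2}\}.
\]
Let $k_m$ be the maximum of $k(P)$ over the nonzero homogeneous harmonic polynomials on $\R^n$ with $2\le\deg P\le m$.
\end{definition}

We show in Lemma \ref{lem:km} that, in every dimension and with $a=\lfloor m/2\rfloor$,
\begin{equation}\label{eq:km}
a(a+1)-2\le k_m\le m(m-2)-a(a-1),\qquad k_2=0,\quad k_3=2,\quad k_4=6.
\end{equation}
We say that $\Phi$ has \emph{leading polynomial} $P$ at $x_0\in\Sigma(\Phi)$ if $P\ne0$ is homogeneous of some degree $m$ and $\Phi(x)=P(x-x_0)+o(|x-x_0|^m)$ in $\overline\Omega$. For continuous $A$, rescaling the equation gives $\dv(A(x_0)\nabla P)=0$. Thus $P$ is harmonic after a linear change of variables, and such a change preserves $k(P)$. Below, $B_r(E)$ is the $r$-neighborhood of $E$, and $0<\alpha<1$ is arbitrary.

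\begin{theorem}\label{thm:pos}
Suppose that $\Phi$ has leading polynomial $P$ at $x_0\in\Sigma(\Phi)$, and that $A\in C^{k,\alpha}(\overline\Omega)$ with $k=k(P)$. Then there are $R_0,t_0>0$ such that, for all $t\ge t_0$, the set $E_t=\Sigma_t\cap B_{R_0}(x_0)$ is countably $(n-2)$-rectifiable and
\[
\Vol\bigl(B_r(E_t\cap B_R(x))\bigr)\le C(n,k)\,R^{n-2}r^2
\qquad(x\in\R^n,\ 0<r\le R).
\]
\end{theorem}

\begin{corollary}\label{cor:global}
Suppose that $\Phi$ has a leading polynomial of degree at most $m$ at each point of $\Sigma(\Phi)$, and that $A\in C^{k_m,\alpha}(\overline\Omega)$. Then there are $C,t_0$ such that
\[
\Vol(B_r(\Sigma_t))\le Cr^2\qquad(t\ge t_0,\ 0<r\le1),
\]
and
\[
\limsup_{t\to\infty}\mathcal H^{n-2}(\Sigma_t)\le C(n,m)\,\mathcal H^{n-2}(\Sigma(\Phi))<\infty.
\]
If $A\in C^\infty(\overline\Omega)$, this applies to every nonzero solution, with $m$ and $C$ depending only on $n,A,\Omega,\lambda_*$.
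\end{corollary}

\begin{remark}
The last assertion strengthens \cite[Theorem 1.1]{CW} from a Hausdorff measure bound to a Minkowski bound. The stability lemma in \cite{CW} uses $2(m-1)^2+1$ derivatives of the solution at a zero of order $m$.
\end{remark}

The proof does not use a preparation theorem. At its singular points, a time slice has a Taylor expansion of one order more than Schauder theory provides. Seen from any one of these points, $\Sigma_t$ therefore lies in a semialgebraic set. This set is thin when the Taylor polynomial stays away from $\Q_{k+2}$, and a covering argument gives the estimate. The use of semialgebraic sets attached to Taylor polynomials is Yomdin's method \cite{YC}; see also \cite{CV} for a recent application to critical values. The covering argument is in the spirit of \cite{NV}.

Our second theorem shows that Theorem \ref{thm:pos} fails at $\alpha=0$, for every $P$.

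\begin{theorem}\label{thm:neg}
Let $n\ge2$, and let $P\ne0$ be a homogeneous harmonic polynomial on $\R^n$ of degree $m\ge2$. On the unit ball there are a real symmetric, uniformly elliptic matrix $A\in C^{k(P)}(\overline{B_1})$, a solution $u$ of \eqref{eq:heat} made of $m+1$ eigenmodes, and a point $x_0\in B_1$ such that:
\begin{enumerate}
\item the leading polynomial of $\Phi$ at $x_0$ is $P$, up to an invertible linear change of variables;
\item for some $t_1>0$ and every integer $j\ge1$, the set $\Sigma_{jt_1}\cap B_1$ contains a $C^1$ embedded $(n-1)$-dimensional disk, and these disks converge to $x_0$.
\end{enumerate}
In particular, for every $n\ge2$ and every finite $k$, the question above has a negative answer for coefficients of class $C^k$.
\end{theorem}

\begin{remark}
The example in \cite{CW} is built on $P=\operatorname{Re}(x_1+ix_2)^4$. For this polynomial, the codimension-two property holds in $C^{6,\alpha}$ and fails in $C^6$. For $m\ge5$ we do not compute $k_m$ beyond the bounds \eqref{eq:km}. The two theorems reduce its computation to a question about polynomials.
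\end{remark}

\part*{Part I. Minkowski Estimates above the Threshold}

Section 2 proves \eqref{eq:km} and lists the semialgebraic tools. Section 3 contains a packing estimate in which no differential equation appears. Section 4 verifies its hypotheses for the heat flow.

\section{Preliminaries}

We write $|T|$ for the sum of the absolute values of the coefficients of $T\in\J_N$. The set $\Q_N$ is invariant under scalar multiplication and linear changes of variables. The jets $j^N(f^2g)$ with $f,g$ polynomials, $f(0)=0$, $\nabla f(0)\ne0$ and $g(0)\ne0$ are dense in it. Truncation maps $\Q_{N+1}$ into $\Q_N$. Since $0\in\Q_N$, we always have $\deg P\le k(P)+2$.

\begin{lemma}\label{lem:km}
The relations \eqref{eq:km} hold. The lower bounds hold already for $P=\operatorname{Re}(x_1+ix_2)^m$.
\end{lemma}

\begin{proof}
\step{Upper bounds.} Let $P\neq0$ be harmonic and homogeneous of degree $m$. By \cite[Corollary 3.2]{HHHN} (see also \cite[Lemma 3.1]{CW}), its restriction $p$ to some real two-plane has an isolated complex critical point. Suppose that $N\ge m$ and $P\in\Q_N$. Then $p$ is a limit of jets $j^N(f^2g)$ in two variables with $\nabla f(0)\ne0$ and $g(0)\ne0$. Such a jet equals $\pm y_2^2+O(|y|^{N+1})$ in suitable coordinates, and its critical point is isolated if it is close to $p$. So its singularity has type $A_l$, that is $y_2^2+y_1^{l+1}$ over $\mathbb C$, with $l\ge N$.

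If an isolated homogeneous plane curve singularity of degree $m$ deforms to $A_l$, then $l\le(m-1)^2-a(a-1)$ \cite[Statement 1 and the final Remark]{GN}. For $m=3$ the singularity is $D_4$, and $l\le3$ by the adjacencies of simple singularities \cite{AGV}. These bounds increase with $m$ and give the upper bounds in \eqref{eq:km}.

\step{Lower bounds.} Suppose that a polynomial $F$ with top homogeneous part $P$ lies in the ideal $(f,\xi^b)^2$ of smooth germs, where $f(0)=\xi(0)=0$. Write $F=g_0f^2+2g_1f\xi^b+g_2\xi^{2b}$. After adding a small constant to $g_0$, we can complete the square with an error $O(|x|^{2b})$. Hence $j^{2b-1}F\in\Q_{2b-1}$. Since $s^mF(x/s)\to P$ as $s\to0$, we get $k(P)\ge2b-2$.

Take $P=\operatorname{Re}(x_1+ix_2)^m$, $b=a(a+1)/2$ and $f=x_2-e^{x_1}+1$. On $\{f=0\}$, the polynomials in $x_1,x_2$ of degree less than $a$ span the functions $x_1^ie^{jx_1}$, $i+j<a$. This is the solution space of a constant-coefficient ODE of order $b$, so it realizes every $(b-1)$-jet at $0$. Factor $P$ into real forms of degrees $a$ and $m-a$. Each factor can be moved into $(f,x_1^b)$ by adding a polynomial of degree less than $a$, and the product is the required $F$.

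For $m=3$, use instead $F=x_1(x_1+x_1^2-3x_2^2)\in(x_1,x_2^2)^2$. For $m=4$, use $F=f^2-8x_2^4\in(f,x_1^4)^2$ with $f=x_2+x_1^2-3x_2^2$.
\end{proof}

A semialgebraic set or function has \emph{bounded complexity} if the number and degrees of its defining polynomials are bounded in terms of $n$ and $N$. We use the following standard facts \cite{BCR,YC}. Bounded complexity is preserved by a fixed first-order definition, such as a projection or a partial derivative. It bounds the number of connected components of a set. It also bounds the number of intervals needed to make a function of one variable piecewise $C^1$ and monotone. Finally, a semialgebraic function is analytic outside a closed null set.

\section{Quantitative stability near a jet outside \texorpdfstring{$\Q_N$}{QN}}

Fix $N\ge2$ and $T_*\in\J_N\setminus\Q_N$. For $0<\delta<1$ and $T\in\J_N$ with $|T-T_*|\le\delta$, set
\[
Z_T=\{y:|y|\le\delta,\ |T(y)|\le\delta|y|^N,\ |\nabla T(y)|\le\delta|y|^{N-1}\},
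\]
and for $\rho>0$ let $Y_{T,\rho}=\rho^{-1}Z_T\cap\{1\le|y|\le2\}$. These sets are compact and have bounded complexity.

\subsection{Thin projections and transversal cones}

\begin{lemma}\label{lem:thin}
For each $\eta>0$ there is $\delta>0$ such that the projection of every $Y_{T,\rho}$ to every coordinate hyperplane has measure less than $\eta$.
\end{lemma}

\begin{proof}
Write $y=(y',y_n)$, and suppose that the projection $Y'$ of $Y=Y_{T,\rho}$ along $e_n$ has measure at least $\eta$. In particular $\rho\le\delta$. Put $\widetilde T=\rho^{-N}T(\rho\,\cdot)$. On $Y'$ define
\[
\varphi(y')=\min\{y_n:(y',y_n)\in Y\},\quad
a=\delta^{-1}\widetilde T(y',\varphi),\quad
b=\delta^{-1}\partial_n\widetilde T(y',\varphi),
\]
and extend these functions by zero to $[-2,2]^{n-1}$. They have bounded complexity and are bounded by $2^N$.

Let $\psi$ be any function of bounded complexity on this cube. Piecewise monotonicity on lines gives $\int_{\{|\psi|\le M\}}|\partial_i\psi|\le CM$, and hence
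\[
|\{|\partial_i\psi|>M'\}|\le|\{|\psi|>M\}|+CM/M'.
\]
By iteration, all derivatives of $\varphi,a,b$ of order at most $N$ are bounded by $C(n,N,\eta)$ outside a set of measure $\eta/2$. Choose an interior point $y_0'$ of $Y'$ at which these bounds hold and the three functions are analytic. Near $y_0=(y_0',\varphi(y_0'))$, Taylor's formula in $y_n$ gives
\[
\widetilde T=\delta a+\delta b\,(y_n-\varphi)+(y_n-\varphi)^2g
\]
with $g$ analytic. Thus $\widetilde T(y_0+\cdot)$ is within $C\delta$ of $\Q_N$. The map $q\mapsto\rho^Nq(\cdot/\rho)$ preserves $\Q_N$ and does not increase norms in $\J_N$. So $T(\rho y_0+\cdot)$ is also within $C\delta$ of $\Q_N$. It follows that $\operatorname{dist}(T_*,\Q_N)\le C(n,N,\eta,T_*)\delta$, which is false for small $\delta$.
\end{proof}

\begin{lemma}\label{lem:cones}
There are $\eps\in(0,1)$, an integer $\ell$ and orthogonal projections $\pi_1,\dots,\pi_J$ of rank $n-2$, depending only on $n,N$, and there is $\delta=\delta(n,N,T_*)>0$, with the following property. If $|T-T_*|\le\delta$, then $(0,\infty)$ is a union of at most $\ell$ intervals $I$, possibly single points. Each of them is either \emph{short}, meaning $\sup I\le2\inf I$, or of \emph{type $i$} for some $i$, meaning
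\begin{equation}\label{eq:type}
|\pi_iy|\ge\eps|y|\qquad\text{for all }y\in Z_T\text{ with }|y|\in I.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:thin} with $\eta=\eps^{n-1}/n$, where $\eps$ is fixed below, and let $Y=Y_{T,\rho}$. We first count cubes by Vitushkin's argument. In a random translate of the cubical grid of mesh $\eps$, the expected number of grid lines meeting $Y$ is less than one. Fix a translate whose lines all miss $Y$. If a closed cube meets $Y$, take a face of least dimension $d$ that meets $Y$. Then $d\ge2$, and the relative interior of this face contains a whole component of the section of $Y$ by its $d$-plane. At most $C\eps^{d-n}$ grid $d$-planes meet $Y$, and each section has boundedly many components. Hence $Y$ meets at most $C(n,N)\eps^{2-n}$ cubes.

Choose $s\in[1,2]$ and an orthogonal projection $\pi$ of rank $n-2$, uniformly and independently. A given one of these cubes contains a point with $|y|=s$ and $|\pi y|\le4\eps$ with probability at most $C\eps\cdot\eps^{n-2}$. The sum of these probabilities is at most $C(n,N)\eps$, and we fix $\eps$ to make it less than one. So for some $s$ and $\pi$ we have $|\pi y|\ge2\eps|y|$ on $Y\cap\{|y|=s\}$.

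Let $\pi_1,\dots,\pi_J$ be an $\eps$-net of the projections in operator norm. Let $G_i$ be the set of radii $\rho$ for which \eqref{eq:type} holds with $I=\{\rho\}$. We have shown that $\bigcup_iG_i$ meets every interval $[\rho,2\rho]$, so the components of its complement are short. The sets $G_i$ and this complement have bounded complexity, which gives $\ell$.
\end{proof}

\subsection{The packing estimate}

\begin{proposition}\label{prop:pack}
Take $\delta$ from Lemma \ref{lem:cones}. Let $E\subset\R^n$, and suppose that for each $x\in E$ there is $T_x$ with $|T_x-T_*|\le\delta$ and $E-x\subset Z_{T_x}$. Then $E$ is countably $(n-2)$-rectifiable, and
\[
\Vol\bigl(B_r(E\cap B_R(x))\bigr)\le C(n,N)R^{n-2}r^2\qquad(x\in\R^n,\ 0<r\le R).
\]
\end{proposition}

\begin{proof}
Attach to $x\in E$ the intervals given by Lemma \ref{lem:cones} for $T_x$. One of them has infimum $0$ and is therefore not short. Hence $E$ is a countable union of sets on which some $\pi_i$ is bi-Lipschitz. This proves rectifiability.

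The volume bound follows from the case $p=\ell$ of the following claim. \emph{Let $r\le R$, and let $F\subset E$ be $r$-separated with $\diam F\le R$. If, for each $x\in F$, at most $p$ of the intervals of $x$ suffice to cover $[r,R]$, then $\#F\le C_p(R/r)^{n-2}$.} We use induction on $p$. For $p=0$ the set $F$ is empty.

\step{Step 1: pass to cubes in which one interval is no longer needed.} For $x\in F$, choose among these $p$ intervals one, $I_x$, that contains $R$. Put $\rho_x=\max(r,\inf I_x)$. After splitting $F$ into $J+1$ parts, we may assume that all $I_x$ are short or that all have the same type. The function
\[
\sigma(x)=\min_{y\in F}(\rho_y+|x-y|)
\]
is $1$-Lipschitz, and $r\le\sigma(x)\le\rho_x\le R$ on $F$. Let $Q_x$ be the half-open dyadic cube containing $x$ with $\sigma(x)/4\le\diam Q_x<\sigma(x)/2$. For each cube $Q$ that occurs, let $F_Q=\{x\in F:Q_x=Q\}$ and choose $x_Q\in F_Q$.

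If $\diam Q<r$, then $F_Q$ is a single point and $\diam Q\ge r/4$. Otherwise $I_x$ is disjoint from $[r,\diam Q]$ for each $x\in F_Q$, and the induction hypothesis applies to $F_Q$. In both cases $\#F_Q\le C(\sigma(x_Q)/r)^{n-2}$. It remains to prove
\begin{equation}\label{eq:sum}
\sum_Q\sigma(x_Q)^{n-2}\le CR^{n-2}.
\end{equation}

\step{Step 2: sum over the cubes.} If the $I_x$ are short, then $\sigma\ge R/2$, and there are boundedly many cubes. Suppose that they have type $i$, and write $\pi=\pi_i$. For $y,z\in F$, either $|z-y|\le\rho_y$ or $|z-y|\in I_y$. Hence $|z-y|\le\rho_y+\eps^{-1}|\pi(z-y)|$. Taking for $y$ a minimizer in the definition of $\sigma(x)$, we get
\[
|z-x|\le2\eps^{-1}\sigma(x)+\eps^{-1}|\pi(z-x)|\qquad(x,z\in F).
\]
In the range of $\pi$, attach to $x\in F$ the ball with center $\pi x$ and radius $\eps\sigma(x)/4$. If the balls of $x$ and $z$ meet and $\sigma(x)\le\sigma(z)$, then
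\[
\sigma(z)-\sigma(x)\le|z-x|\le2\eps^{-1}\sigma(x)+\sigma(z)/2.
\]
So $\sigma(z)$ and $|z-x|$ are at most $C\sigma(x)$. The cubes $Q_x,Q_z$ then have comparable sizes, and their distance is bounded by a multiple of that size. Therefore the balls of the points $x_Q$ have bounded overlap. They lie in an $(n-2)$-dimensional ball of radius $2R$, and \eqref{eq:sum} follows. When $n=2$, the same argument bounds the number of cubes.
\end{proof}

\section{Expansions up to the boundary and the large-time estimate}

In this section $A\in C^{k,\alpha}(\overline\Omega)$ and $N=k+2$. For functions vanishing on $\partial\Omega$, put
\[
\|w\|_*=\|w\|_{C^{k+1,\alpha}(\overline\Omega)}+\|Lw\|_{C^{k,\alpha}(\overline\Omega)}.
\]
The next lemma is a pointwise Schauder estimate of the kind used in \cite{Han}. The extra order comes from the vanishing of the gradient.

\begin{lemma}\label{lem:exp}
If $\|w\|_*\le M$ and $x\in\Sigma(w)$, there is a unique $T_{w,x}\in\J_N$ with
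\begin{equation}\label{eq:exp}
|w(y)-T_{w,x}(y-x)|\le C|y-x|^{N+\alpha/2}\qquad(y\in\overline\Omega).
\end{equation}
Moreover $|T_{w,x}|\le C$, where $C$ depends only on $n,k,\alpha,A,\Omega,M$.
\end{lemma}

\begin{proof}
Uniqueness is clear. Take $x=0$, and suppose that $|\nabla w(y)|\le C|y|^\tau$ for some $\tau\in[0,1]$. We claim that, for every nonintegral $s\in(0,k+1+\alpha+\tau)$, the function $w$ equals a polynomial of degree at most $\lfloor s\rfloor$ up to $O(|y|^s)$, with uniform constants.

Let $f=Lw$, and let $\hat f$ be its Taylor polynomial of degree $k$. Cut off the Taylor polynomial of $A$ to the constant $A(0)$ outside a fixed small ball. This gives a uniformly elliptic matrix $\hat A$, with uniform bounds on all derivatives, such that $|A-\hat A|\le C|y|^{k+\alpha}$. Then
\[
-\dv(\hat A\nabla w)=\hat f+(f-\hat f)+\dv\bigl((A-\hat A)\nabla w\bigr).
\]
The Dirichlet solution with right side $\hat f$ is smooth, with uniform bounds. Let $r_i=2^{-i}\diam\Omega$. Let $w_i$ be the Dirichlet solution whose data are $f-\hat f$ and $(A-\hat A)\nabla w$, both restricted to $\{r_i\le|y|<2r_i\}$. The $L^\infty$ estimate \cite[Theorem 8.16]{GT}, with $q>n$ close to $n$, gives
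\[
\|w_i\|_\infty\le C\bigl(r_i^{k+\alpha+2n/q}+r_i^{k+\alpha+\tau+n/q}\bigr)\le Cr_i^s.
\]
In $\Omega\cap B_{r_i}$ the function $w_i$ solves a homogeneous equation with smooth coefficients. Interior and boundary estimates give $|D^lw_i|\le C_lr_i^{s-l}$ on $\overline\Omega\cap B_{r_i/2}$. With $d=\lfloor s\rfloor$, it follows that
\[
|w_i(y)-j^dw_i(y)|\le C\min\bigl(r_i^{s-d-1}|y|^{d+1},\ r_i^{s-d}|y|^d\bigr).
\]
The series $\sum_ij^dw_i$ converges, and the right sides sum to at most $C|y|^s$. This proves the claim.

If $k\ge1$, we may take $\tau=1$ and $s=N+\alpha/2$. If $k=0$, start with $\tau=\alpha$. For $s>1$ the polynomial in the claim has no terms of degree $0$ or $1$, so $|w|\le C|y|^{\min(s,2)}$. The rescaled gradient estimate then allows $\tau=\min(s,2)-1$. Finitely many repetitions lead to $\tau=1$.
\end{proof}

\begin{proposition}\label{prop:stab}
Under the assumptions of Theorem \ref{thm:pos}, there are $R_0,\eta>0$ such that the conclusions of Proposition \ref{prop:pack} hold for $E=\Sigma(w)\cap B_{R_0}(x_0)$ whenever $\|w-\Phi\|_*<\eta$.
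\end{proposition}

\begin{proof}
Let $T_*=T_{\Phi,x_0}$ and $m=\deg P\le N$. Then $s^{-m}T_*(s\,\cdot)\to P$ as $s\to0$. Since $P\notin\Q_N$, we have $T_*\notin\Q_N$. Take $\delta$ from Lemma \ref{lem:cones}.

If $w\to\Phi$ and $x\to x_0$ with $x\in\Sigma(w)$, every limit point of $T_{w,x}$ satisfies \eqref{eq:exp} for $\Phi$ at $x_0$, and so equals $T_*$. Thus $|T_{w,x}-T_*|\le\delta$ on $E$ when $R_0,\eta$ are small.

Let $x,y\in E$ and $\rho=|y-x|$. The polynomial $T_{w,x}(\cdot-x)-T_{w,y}(\cdot-y)$ is $O(\rho^{N+\alpha/2})$ on $\Omega\cap B_\rho(y)$, which contains a ball of radius $c\rho$. Since $T_{w,y}$ has no terms of degree $0$ or $1$, equivalence of norms on $\J_N$ gives
\[
|T_{w,x}(y-x)|+\rho|\nabla T_{w,x}(y-x)|\le C\rho^{N+\alpha/2}.
\]
Hence $E-x\subset Z_{T_{w,x}}$ for small $R_0$, and Proposition \ref{prop:pack} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
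Let $w_t=e^{\lambda_*t}u(\cdot,t)$. By the spectral theorem, $L^lw_t\to L^l\Phi$ in $L^2$ for every $l$. By $L^p$ and Schauder estimates, $L^{-l}$ maps $L^2$ boundedly into $C^{k+1,\alpha}(\overline\Omega)$ for large $l$. So $\|w_t-\Phi\|_*\to0$. Since $\Sigma(w_t)=\Sigma_t$, Proposition \ref{prop:stab} gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Use $\|\cdot\|_*$ with $k=k_m$. Cover $\Sigma(\Phi)$ by finitely many balls from Proposition \ref{prop:stab}. Any neighborhood of $\Sigma(\Phi)$ contains $\Sigma(w)$ once $w$ is close enough to $\Phi$ in $C^1$. Hence $\Vol(B_r(\Sigma(w)))\le Cr^2$ for $r\le1$ and all $w$ in a $\|\cdot\|_*$-neighborhood of $\Phi$. This neighborhood contains $\Phi$, and it contains $w_t$ for large $t$.

Given $\eta>0$, cover $\Sigma(\Phi)$ by finitely many open balls, each contained in one of the previous balls, whose radii satisfy $\sum R_i^{n-2}\le C(n)\mathcal H^{n-2}(\Sigma(\Phi))+\eta$. They cover $\Sigma_t$ for large $t$, and Theorem \ref{thm:pos} gives $\mathcal H^{n-2}(\Sigma_t)\le C(n,m)\sum R_i^{n-2}$.

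If $A$ is smooth, every eigenfunction vanishes to finite order at every point of $\overline\Omega$ \cite[Lemma 4.1]{CW}. The order is upper semicontinuous on the product of $\overline\Omega$ with the unit sphere of the $\lambda_*$-eigenspace, so it is bounded there. As in \cite{CW}, finitely many of the above neighborhoods cover this sphere, and this makes $C$ independent of $\Phi$.
\end{proof}

\part*{Part II. Counterexamples at the Threshold}

Fix $P$ as in Theorem \ref{thm:neg}, and put $k=k(P)$ and $N=k+2\ge m$. Let $\HH_l$ be the space of homogeneous harmonic polynomials of degree $l$. From now on the index $a$ runs over $0,\dots,m$. Choose a unit vector $\e$ with $P(\e)\ne0$ and expand
\[
P(x-\e)=\sum_aH_a(x),\qquad H_a\in\HH_a.
\]
Restriction to the line $\R\e$ shows that every $H_a$ is nonzero. Set
\[
\omega=\frac1{m+1},\qquad E_a=-\omega a,\qquad\gamma(x)=e^{\omega|x|^2/4}.
\]
We use an operator $K=-\Delta+V_0$ with
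\begin{equation}\label{eq:V0}
V_0=\omega n/2+\omega^2|x|^2/4\qquad\text{in }B_{1/4}.
\end{equation}
In this ball, $K(\gamma h)=E_a\gamma h$ for $h\in\HH_a$. So $\partial_t+K$ has the local solution
\begin{equation}\label{eq:model}
\sum_ae^{-E_at}\gamma H_a=e^{\omega mt}\gamma(x)P(x-e^{-\omega t}\e).
\end{equation}
It carries a copy of $P$ that drifts to the origin. Different times therefore correspond to different places, where the operator can be changed separately.

Section 5 makes the modes in \eqref{eq:model} into Dirichlet eigenfunctions. Section 6 shows that their jets at infinitely many points can be prescribed by changing the potential. Section 7 turns a suitable jet near $P$ into a singular disk, by a change of the coefficients that is small in $C^k$. Section 8 combines these operations through a fixed point theorem. Two devices are taken from \cite[Sections 7 and 8]{CW}: the correction of one diagonal entry by dividing by a normal derivative, and the final removal of the potential and the density.

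\section{A radial operator with the required eigenfunctions}

\begin{proposition}\label{prop:radial}
There is a smooth radial $V_0$ on $\overline{B_1}$ satisfying \eqref{eq:V0} such that, for each $a$, the Dirichlet kernel of $K-E_a$ is exactly $\gamma_a\HH_a$. Here $\gamma_a$ is radial and equals $\gamma$ in $B_{1/4}$.
\end{proposition}

\begin{proof}
\step{Separate wells.} By sector $l$ we mean the functions whose angular part is a spherical harmonic of degree $l$. Take thin open concentric shells $S_0,\dots,S_m$ with disjoint closures in $\{1/2<|x|<1\}$, and let $G=B_{1/4}\cup\bigcup_aS_a$. Choose a smooth radial potential $V_1$ that satisfies \eqref{eq:V0} and is constant on each $S_a$. Choose the constant so that the lowest Dirichlet eigenvalue of $S_a$ in sector $a$ is $E_a\in(-1,0]$.

Changing the sector changes the term $l(l+n-2)/|x|^2$ by more than $1$, with a fixed sign. So the lowest eigenvalues of $S_a$ in the other sectors lie outside $[-1,0]$. In every sector the higher eigenvalues are positive if the shells are thin. All eigenvalues of $B_{1/4}$ are positive. Thus the $E_a$-eigenspace of $G$ comes from a single radial function in sector $a$.

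\step{Joining the wells.} Put $V_0=V_1+M\zeta+\sum_a\tau_a\chi_a$, with $\zeta$ and $\chi_a$ smooth and radial. Here $\zeta\ge0$ vanishes exactly on $\overline G$, while $\chi_a$ equals $1$ on $S_a$ and $0$ on the rest of $G$. Let $\tau$ range over a small closed cube centered at $0$. By the min-max principle and Rellich's theorem, the ordered eigenvalues of $K$ converge as $M\to\infty$ to those on $G$. This holds in each sector and in the whole space. The convergence is uniform in $\tau$, because the eigenvalues are uniformly Lipschitz in $\tau$.

For large $M$, the spectrum near $E_a$ therefore consists of one eigenvalue $\mu_a(\tau)=E_a+\tau_a+o(1)$. It is continuous in $\tau$ and comes from one radial function in sector $a$. Brouwer's theorem, applied to $\tau\mapsto(\tau_a+E_a-\mu_a(\tau))_a$, gives $\tau$ with $\mu_a(\tau)=E_a$ for all $a$. The regular solution of the radial equation is unique up to a factor, so we can normalize $\gamma_a=\gamma$ in $B_{1/4}$.
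\end{proof}

We fix this $V_0$ and write $\Psi_a^0=\gamma_aH_a$.

\section{Eigenfunctions with prescribed jets at infinitely many points}

\subsection{Two linear problems}

A polynomial of the form $|x|R(x,|x|)$, with $R$ a polynomial, is divisible by $|x|^2$, because $|x|$ is not a rational function. Moreover $|x|^2$ is irreducible over $\R$ and divides no nonzero harmonic polynomial. Hence
\begin{equation}\label{eq:alg}
H_ah\ne|x|R(x,|x|)\qquad\text{whenever }0\ne h\in\HH_l.
\end{equation}
Let $\nu=N+1/2$. For functions on $\overline{B_1}\setminus\{0\}$, define
\[
\|v\|_{l,\beta}=\sup_{0<r\le1}r^{-\beta}\|v(r\,\cdot)\|_{C^{l,1/2}(\overline{B_1}\setminus B_{1/2})}.
\]
Let $X_a$ be the Banach space with norm $\|\cdot\|_{N,\nu+a}$ and zero values on $\partial B_1$. Let $Y_a$ be the space with norm $\|\cdot\|_{k,\nu+a-2}$. Put $X=\prod_aX_a$ and $Y=\prod_aY_a$. Let $\mathcal V$ consist of the $V\in Y_0$ that vanish on $\{x\cdot\e>0\}$. Note that $\mathcal V\subset C^k(\overline{B_1})$.

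\begin{lemma}\label{lem:A}
The operator $\mathcal A:X\times\mathcal V\to Y$ given by
\[
\mathcal A(\psi,V)=\bigl((K-E_a)\psi_a+V\Psi^0_a\bigr)_a
\]
has a bounded right inverse $\mathcal R$.
\end{lemma}

\begin{proof}
Let $g_{al}\ne0$ solve the radial equation of $K-E_a$ in sector $l$, with $g_{al}(1)=0$. By Proposition \ref{prop:radial}, as $r\to0$ we have $g_{aa}\sim cr^a$, and $g_{al}\sim cr^{2-n-l}$ for $l\ne a$, with $c\ne0$. If $n=2$ and $l=0\ne a$, the power is replaced by $\log r$. Let $\mathcal G_a$ be the finite-dimensional span of the functions $g_{al}(|x|)h(x/|x|)$, where $h\in\HH_l$ and $l<\nu+a$. Integration against an element of $\mathcal G_a$ is a bounded functional on $Y_a$.

\step{Solvability.} Let $F\in Y_a$ annihilate $\mathcal G_a$. Since $\mathcal G_a$ contains the kernel, $(K-E_a)v=F$ has a bounded Dirichlet solution. Recall that if $\Delta v=O(|x|^{s-2})$ with $s>1$ nonintegral, then $v$ is a harmonic polynomial plus $O(|x|^s)$, with the corresponding gradient bound. This follows by subtracting a Taylor polynomial from the Newtonian kernel; see \cite{CF}. By iteration, either $v=O(|x|^{\nu+a})$, or $v$ has a leading term $0\ne h\in\HH_l$ with $l<\nu+a$.

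In the second case, if $l\ne a$, Green's identity with $G=g_{al}(|x|)h(x/|x|)$ gives $\int FG=c'\int_{\partial B_1}h^2\ne0$, a contradiction. If $l=a$, we subtract $\gamma_ah$ from $v$ and repeat the argument. We obtain a solution $v=O(|x|^{\nu+a})$, and rescaled Schauder estimates give $v\in X_a$. It is unique in $X_a$, so $F\mapsto v$ is bounded by the closed graph theorem.

\step{Removing the obstructions.} Let $O$ be a ball in $B_{1/4}\cap\{x\cdot\e<0\}$. It remains to show that the numbers $\int V\Psi_a^0G$, with $G$ in a basis of $\mathcal G_a$ and all $a$, can be prescribed by $V\in C_c^\infty(O)$. If not, there are $G_a\in\mathcal G_a$, not all zero, with $\sum_aH_aG_a=0$ in $O$. By analyticity this holds in $B_{1/4}\setminus\{0\}$.

The leading term at $0$ of a nonzero $H_aG_a$ has one of the forms
\[
H_ah|x|^{2-n-2l}\ \ (h\in\HH_l,\ n-2+2l>0),\qquad H_ah\ \ (h\in\HH_a),\qquad cH_a\log|x|.
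\]
Their degrees are $a+2-n-l$, $2a$ and $a$. The terms of least degree must cancel. At most one of them is logarithmic, and it could not be cancelled, so none is. The remaining ones carry distinct powers of $|x|$, since for a fixed degree the power determines $a$. Dividing by the lowest power contradicts \eqref{eq:alg}.
\end{proof}

Fix a basis of $\HH_0\oplus\dots\oplus\HH_N$ consisting of homogeneous polynomials. Let $\Lambda v$ be the list of the numbers $h(\partial)v(\e)$, with $h$ in this basis. Let $\Gamma$ be the fundamental solution of $\Delta$. For $W\in C_c^\infty(B_{1/4}(-\e))$, put
\[
\phi_a[W]=\Gamma*(WH_a)-j^{N+a}\bigl(\Gamma*(WH_a)\bigr).
\]
Then $\Delta\phi_a[W]=WH_a$, and
\begin{equation}\label{eq:decay}
|\phi_a[W](x)|\le C_W|x|^{\nu+a}\min(|x|,|x|^{-1})^{1/2},
\end{equation}
with the corresponding bounds on all derivatives.

\begin{lemma}\label{lem:model}
The linear map $W\mapsto(\Lambda\phi_a[W])_a$ is surjective.
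\end{lemma}

\begin{proof}
Otherwise there are harmonic polynomials $h_a$, not all zero, such that $\sum_ah_a(\partial)\phi_a[W](\e)=0$ for all $W$. The integral kernel of this functional is analytic in $\R^n\setminus\{0,\e\}$, so it vanishes there. The Taylor polynomials contribute terms that are singular only at $0$. Hence
\[
S(z)=\sum_aH_a(\e-z)\,(h_a(\partial)\Gamma)(z)
\]
extends analytically to $z=0$. Let $l$ be the largest degree of the $h_a$, and let $h_{al}$ be their parts of degree $l$. If $n=2$ and $l=0$, the coefficient of $\log|z|$ gives $\sum_ah_aH_a=0$, which is impossible.

Otherwise $b=n-2+2l>0$, and $h(\partial)\Gamma=c_lh|z|^{-b}$ for $h\in\HH_l$, with $c_l\ne0$. So $S=R|z|^{-b}+R'\log|z|$ with polynomials $R,R'$, and
\[
R\equiv c_l\sum_aH_a(\e-z)h_{al}(z)\pmod{|z|^2}.
\]
Comparing expansions along rays, we find that $R'=0$ and that $R|z|^{-b}$ is a polynomial. Thus $|z|^2$ divides the last sum, and hence its top homogeneous part. That part is $\pm H_ah_{al}$, for the largest $a$ with $h_{al}\ne0$. This contradicts \eqref{eq:alg}.
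\end{proof}

\subsection{Control at all scales}

For $0<\theta<1/5$ and $j\ge1$, put
\[
\eps_j=\theta^j,\qquad p_j=\eps_j\e,\qquad D_j=B_{\eps_j/4}(p_j),\qquad
\Lambda_j\psi=\bigl(\eps_j^{-\nu-a}\Lambda[\psi_a(\eps_j\,\cdot)]\bigr)_a.
\]
The balls $D_j$ have disjoint closures and lie in $B_{1/4}\cap\{x\cdot\e>0\}$. The maps $\Lambda_j$ are bounded on $X$, uniformly in $j$ and $\theta$.

\begin{proposition}\label{prop:control}
There are $\theta,\delta_0>0$ and a bounded continuous map $(F,y)\mapsto(\psi,V)\in X\times\mathcal V$, defined on the closed $\delta_0$-ball of $Y\times\ell^\infty$, such that
\[
(K+V-E_a)(\Psi_a^0+\psi_a)=F_a,\qquad\Lambda_j\psi=y_j
\qquad\text{for all }a,j.
\]
\end{proposition}

\begin{proof}
The left sides define a continuous quadratic map $X\times\mathcal V\to Y\times\ell^\infty$. It vanishes at $0$, where its derivative is $(\mathcal A,(\Lambda_j)_j)$. By the inverse function theorem, it suffices to find a bounded right inverse of this derivative. By Lemma \ref{lem:A}, it is enough to find one for $(\Lambda_j)_j$ restricted to $\ker\mathcal A$.

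Let $\|y\|_{\ell^\infty}\le1$. By Lemma \ref{lem:model}, we can choose $W_j$ in a fixed finite-dimensional space, linearly in $y_j$, with $(\Lambda\phi_a[W_j])_a=y_j$. Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/4}$, and set
\[
V=\sum_j\eps_j^{\nu-2}W_j(x/\eps_j),\qquad
\hat\psi_a=\sum_j\eps_j^{\nu+a}\phi_a[W_j](x/\eps_j),\qquad
\psi_a=\chi\hat\psi_a.
\]
By \eqref{eq:decay}, $|\hat\psi_a|\le C|x|^{\nu+a}\min(1,\theta/|x|)^{1/2}$, with corresponding bounds on derivatives, and $\Lambda_j\psi=y_j+O(\theta^{1/2})$. Since $\Delta\hat\psi_a=VH_a$,
\[
\mathcal A(\psi,V)_a=(V_0-E_a)\psi_a+(\gamma-1)VH_a-[\Delta,\chi]\hat\psi_a.
\]
Each term is $O(\theta^{1/2})$ in $Y_a$. All these constants are independent of $\theta$. So $y\mapsto(\psi,V)-\mathcal R\mathcal A(\psi,V)$ is a bounded linear map into $\ker\mathcal A$, and its composition with $(\Lambda_j)_j$ is $I+O(\theta^{1/2})$. This is invertible for small $\theta$.
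\end{proof}

We fix $\theta$ and $\delta_0$. Jets at $p_j$ are written in the variable $x-p_j$ and multiplied modulo terms of degree greater than $N$. Let $\mathcal S_{aj}\subset\J_N$ consist of the $N$-jets at $p_j$ of formal power series solutions of $(K-E_a)v=0$. The equation determines the Laplacian of each homogeneous part from the lower parts, and leaves its harmonic projection free. So $\Lambda_j$ identifies $\prod_a\mathcal S_{aj}$ with the space of values $y_j$.

With only $m+1$ modes, the spaces $\mathcal S_{aj}$ need not span $\J_N$. They do span it modulo multiples of $P$.

\begin{lemma}\label{lem:span}
For each $j$, we have $\sum_a\mathcal S_{aj}+P\J_N=\J_N$.
\end{lemma}

\begin{proof}
Let $q\ne0$ be homogeneous with $\Delta^{m+1}q=0$. Since $\Delta^{m+1}$ is surjective on polynomials, we can solve $\prod_a(K-E_a)v=0$ recursively by a formal series $v$ with lowest term $q$. Lagrange interpolation gives
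\[
v=\sum_av_a,\qquad v_a=\prod_{b\ne a}\frac{K-E_b}{E_a-E_b}\,v,\qquad(K-E_a)v_a=0.
\]
By induction on the degree, it now suffices to show that every homogeneous polynomial is a multiple of $P$ plus an element of $\ker\Delta^{m+1}$.

Use the Fischer inner product $\langle q_1,q_2\rangle=q_1(\partial)q_2(0)$. A homogeneous $q$ orthogonal to both subspaces satisfies $P(\partial)q=0$ and is divisible by $|x|^{2m+2}$. If $q\ne0$, write $q=|x|^{2l}q'$ with $l>m$ and $|x|^2\nmid q'$. Then
\[
P(\partial)q\equiv2^m\frac{l!}{(l-m)!}|x|^{2(l-m)}Pq'\pmod{|x|^{2(l-m+1)}}.
\]
This is nonzero because $|x|^2\nmid Pq'$. Hence $q=0$.
\end{proof}

\section{Construction of one singular disk}

Call $T\in\J_N$ \emph{admissible} if
\[
T=j^N(f^2g)+h,\qquad h\in\HH_N,
\]
where $f,g$ are polynomials, $f(0)=0$, and for some unit vector $\xi$ the numbers $\partial_\xi^2T(0)$ and $\partial_\xi^2(f^2g)(0)$ are nonzero and have the same sign. In particular $\nabla f(0)\ne0$. The next lemma is where the minimality in the definition of $k(P)$ is used.

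\begin{lemma}\label{lem:adm}
The polynomial $P$ is a limit of admissible jets.
\end{lemma}

\begin{proof}
If $N=2$, then $m=2$. Choose $\xi$ with $\partial_\xi^2P>0$, and take $T=\eta(x\cdot\xi)^2+P$ with small $\eta>0$.

If $N\ge3$, then $j^{N-1}P\in\Q_{N-1}$. So $P$ is a limit of jets $T=j^N(f^2g)+q$, with $\nabla f(0)\ne0$, $g(0)\ne0$ and $q$ homogeneous of degree $N$. Let $f_1$ be the linear part of $f$. Let $h\in\HH_N$ have the same Cauchy data as $q$ on $\{f_1=0\}$. Then $q=h+f_1^2q'$ with $q'$ homogeneous of degree $N-2$, and $T=j^N(f^2(g+q'))+h$. In the direction of $\nabla f(0)$, both second derivatives equal $2g(0)|\nabla f(0)|^2$.
\end{proof}

The harmonic term $h$ may be large. A logarithmic cutoff removes it at small cost in $C^k$, and this is why the construction reaches the endpoint class.

\begin{proposition}\label{prop:disk}
Fix an admissible $T=j^N(f^2g)+h$, a ball $D$ centered at $0$, and $M,\eta>0$. Consider the pairs $(v,G)\in C^{N,1/2}(\overline D)\times\J_N$ of norm at most $M$ with $G(0)\ge1/2$ and $j^Nv=j^N(GT)$. To each pair one can assign a symmetric matrix $\Theta\in C_c^k(D)$ and functions $U\in C_c^k(D)$, $z\in C_c^N(D)$ such that
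\begin{equation}\label{eq:disk}
\Delta z+\dv\bigl(\Theta\nabla(v+z)\bigr)-U(v+z)=0,
\end{equation}
\[
v+z=Gf^2g\ \text{ near }0,\qquad\|\Theta\|_{C^k}+\|U\|_{C^k}\le\eta.
\]
Moreover, $(\Theta,U)$ depends continuously in $C^k$ on $(v,G)$.
\end{proposition}

\begin{proof}
We may assume that $\xi=e_n$ and that both second derivatives are positive. The constants below are independent of $(v,G)$ and of a small parameter $\tau>0$.

\step{The logarithmic cutoff.} Let $v_*=Gf^2g$. Then $v-v_*=G(0)h+R$, where $|D^lR|\le C|x|^{N+1/2-l}$ for $l\le N$. Take a smooth $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put
\[
\chi(x)=\chi_0(\tau\log|x|),\qquad z=-\chi(v-v_*),\qquad w=v+z.
\]
The function $\chi$ equals $1$ near $0$, is supported in $\{|x|\le e^{-1/\tau}\}$, and satisfies $|D^l\chi|\le C\tau|x|^{-l}$ for $1\le l\le N$. Since $h$ is harmonic, $\Delta z=-\chi\Delta R-[\Delta,\chi](v-v_*)$. Therefore
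\[
\|w\|_{C^N}\le C,\qquad\|\Delta z\|_{C^k}\le C\tau,\qquad
\partial_n^2w=(1-\chi)\partial_n^2v+\chi\partial_n^2v_*+O(\tau).
\]
For small $\tau$, both $\partial_n^2v$ and $\partial_n^2w$ are thus at least some $c>0$ in a fixed neighborhood of $0$.

\step{Correction of the coefficients.} In that neighborhood, fix a cylinder $\mathcal C=\{|x'|\le\rho',\ |x_n|\le\rho\}\subset D$. Since $v(0)=0$ and $\nabla v(0)=0$, we can take $\rho'$ so small that $v\ge c'>0$ and $x_n\partial_nv>0$ on $\mathcal C\cap\{|x_n|\ge\rho/2\}$. For small $\tau$, the support of $z$ lies in $\{|x'|<\rho'/2,\ |x_n|<\rho/2\}$. The zero set of $\partial_nw$ in $\mathcal C$ is then a graph $x_n=\varphi(x')$, with $\|\varphi\|_{C^{N-1}}\le C$. On $\mathcal C$ define
\[
d(x)=-\frac{\int_0^1(\Delta z)(x',\varphi+s(x_n-\varphi))\,ds}
{\int_0^1(\partial_n^2w)(x',\varphi+s(x_n-\varphi))\,ds}.
\]
Then $\|d\|_{C^k}\le C\tau$, and $d=0$ for $|x'|\ge\rho'/2$. Also $d\,\partial_nw=-\int_\varphi^{x_n}\Delta z$, so $\partial_n(d\,\partial_nw)=-\Delta z$.

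Let $\beta\in C_c^\infty((-\rho,\rho))$ equal $1$ on $[-\rho/2,\rho/2]$, and set
\[
\Theta=\beta(x_n)\,d\,e_n\otimes e_n,\qquad U=\beta'(x_n)\,d\,\frac{\partial_nw}{w}.
\]
Here $w=v\ge c'$ wherever $\beta'\ne0$. We obtain $\dv(\Theta\nabla w)=-\Delta z+Uw$, which is \eqref{eq:disk}. Both $C^k$ norms are $O(\tau)$, so a fixed small $\tau$ works for all pairs. Continuity follows from these formulas and the implicit function theorem for $\varphi$.
\end{proof}

\section{Completion of the construction}

Each use of Proposition \ref{prop:disk} disturbs all $m+1$ eigenfunctions throughout the ball. We therefore determine all the corrections at once. Put $c_{aj}=\eps_j^{m-a}$, so that
\begin{equation}\label{eq:base}
\sum_ac_{aj}\Psi_a^0=\gamma(x)P(x-p_j)\qquad\text{in }D_j.
\end{equation}

\begin{proposition}\label{prop:fixed}
There are a symmetric matrix $\Theta\in C^k(\overline{B_1})$ with $|\Theta|\le1/2$ and a potential $\widetilde V\in C^k(\overline{B_1})$ such that
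\[
\widetilde K=-\dv((I+\Theta)\nabla)+\widetilde V
\]
has Dirichlet eigenfunctions $\Psi_a=H_a+o(|x|^a)$ with eigenvalues $E_a$. For every $j\ge1$, near $p_j$ the function $\sum_ac_{aj}\Psi_a$ is a polynomial multiple of $f_j^2$, where $f_j$ is a polynomial with $f_j(p_j)=0$ and $\nabla f_j(p_j)\ne0$.
\end{proposition}

\begin{proof}
Let $D_j'=B_{\eps_j/8}(p_j)$. Choose $\zeta_j\in C_c^\infty(D_j)$ equal to $1$ near $\overline{D_j'}$, and a closed annulus $\Omega_j\subset D_j\setminus\overline{D_j'}$ whose interior contains $\operatorname{supp}\nabla\zeta_j$. For $\eta_j>0$ to be chosen, let $\mathcal K_j$ be the set of tuples $s_j=(s_{aj})_a$ with
\[
\|s_{aj}\|_{C^{k,3/4}(\overline{D_j})}+\|s_{aj}\|_{C^{N,3/4}(\Omega_j)}\le\eta_j.
\]
Give it the topology of the same norms with exponent $1/2$. Then $\mathcal K=\prod_j\mathcal K_j$ is convex and compact in the product topology. We construct a continuous map $s\mapsto\tilde s$ of $\mathcal K$ into itself.

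\step{Prescribing the jets.} Given $s\in\mathcal K$, put $F_a=\sum_j[\Delta,\zeta_j]s_{aj}$. Let $r_j\in C^{N,1/2}(\overline{D_j})$ solve
\begin{equation}\label{eq:r}
\Delta r_j=\sum_ac_{aj}(V_0-E_a)s_{aj},\qquad r_j|_{\partial D_j}=0.
\end{equation}
For an admissible $T_j$ close to $P$, consider the following linear equation for jets at $p_j$:
\begin{equation}\label{eq:jets}
\sum_ac_{aj}\sigma_{aj}-q_jT_j=(j^N\gamma)(T_j-P)-j^Nr_j,
\qquad\sigma_{aj}\in\mathcal S_{aj},\ q_j\in\J_N.
\end{equation}
By Lemma \ref{lem:span}, the left side has a linear right inverse whose norm, for fixed $j$, stays bounded as $T_j\to P$. We use it to solve \eqref{eq:jets}. Let $y_j$ be the value of $\Lambda_j$ on $(\sigma_{aj})_a$, and put $G_j=j^N\gamma+q_j$.

Using Lemma \ref{lem:adm}, we now fix $T_j$ so close to $P$, and $\eta_j\le\eps_j^{m+1}$ so small, that for all $s_j\in\mathcal K_j$
\[
G_j(0)\ge\tfrac12,\qquad
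\|([\Delta,\zeta_j]s_{aj})_a\|_Y+|y_j|\le2^{-j}\delta_0.
\]
The tails are uniformly small, so $s\mapsto(F,y)$ is continuous from $\mathcal K$ to the $\delta_0$-ball of $Y\times\ell^\infty$. Take $(\psi,V)$ from Proposition \ref{prop:control}, and put
\[
\Psi_a'=\Psi_a^0+\psi_a,\qquad v_j=\sum_ac_{aj}\Psi_a'+r_j\quad\text{on }D_j.
\]
Since $V$ and $F_a$ vanish on $D_j'$, the jet of $\psi_a$ at $p_j$ lies in $\mathcal S_{aj}$, and so it equals $\sigma_{aj}$. By \eqref{eq:base} and \eqref{eq:jets}, the $N$-jet of $v_j$ at $p_j$ is $G_jT_j$. The pair $(v_j,G_j)$ is bounded in $C^{N,1/2}\times\J_N$ by a constant $M_j$ independent of $s$.

\step{The local corrections.} Apply Proposition \ref{prop:disk} in $D_j'$ with $T_j$, $M_j$ and a tolerance $\eta_j'\le2^{-j}$. This gives $\Theta_j,U_j,z_j$. Define $\tilde s_{aj}\in H_0^1(D_j)$ by
\begin{equation}\label{eq:s}
(K-E_a)\tilde s_{aj}=\dv\bigl(\Theta_j\nabla(\Psi_a'+\tilde s_{aj})\bigr)-U_j(\Psi_a'+\tilde s_{aj}).
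\end{equation}
Since $V_0-E_a>0$ on $D_j$, the operator $K-E_a$ is an isomorphism from $W^{k+1,4n}\cap W_0^{1,4n}(D_j)$ onto $W^{k-1,4n}(D_j)$. Between these spaces, $\dv(\Theta_j\nabla)-U_j$ has norm at most $C_j\eta_j'$. For small $\eta_j'$, a Neumann series therefore solves \eqref{eq:s}, continuously in $s$, with $\|\tilde s_{aj}\|_{W^{k+1,4n}}\le C_j\eta_j'$.

This norm controls the $C^{k,3/4}(\overline{D_j})$ norm. It also controls the $C^{N,3/4}(\Omega_j)$ norm, because $(K-E_a)\tilde s_{aj}=0$ outside $D_j'$. We fix $\eta_j'$ so small that $\tilde s_j\in\mathcal K_j$, that $\|\zeta_j\tilde s_{aj}\|_{H^1}\le2^{-j}$, and that $-\dv((I+\Theta_j)\nabla)+U_j$ is coercive on $H_0^1(D_j)$. The Schauder--Tychonoff theorem now gives $s\in\mathcal K$ with $\tilde s=s$.

\step{The eigenvalue equations.} For this $s$, define
\[
\Theta=\sum_j\Theta_j,\qquad\widetilde V=V_0+V+\sum_jU_j,\qquad
\Psi_a=\Psi_a'+\sum_j\zeta_js_{aj}.
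\]
The first two series converge in $C^k$, and the third converges in $H_0^1$. On $D_j$ we have $V=0$, and $\zeta_j=1$ near the supports of $\Theta_j$ and $U_j$. So \eqref{eq:s} gives
\[
(\widetilde K-E_a)\Psi_a=F_a+(K-E_a)(\zeta_js_{aj})-\zeta_j(K-E_a)s_{aj}
=F_a-[\Delta,\zeta_j]s_{aj}=0
\]
in $D_j$. Away from the origin and the supports of the $\zeta_j$, the same equation follows from Proposition \ref{prop:control}. A point has zero capacity, so it holds weakly in $B_1$. Since $\psi_a=O(|x|^{\nu+a})$ and $\eta_j\le\eps_j^{m+1}$, we have $\Psi_a=H_a+o(|x|^a)$.

\step{The double factors.} Let $\hat z_j=\sum_ac_{aj}s_{aj}-r_j\in H_0^1(D_j)$. Multiply \eqref{eq:s} by $c_{aj}$, sum over $a$, and use \eqref{eq:r}. The result is
\[
\Delta\hat z_j+\dv\bigl(\Theta_j\nabla(v_j+\hat z_j)\bigr)-U_j(v_j+\hat z_j)=0.
\]
By \eqref{eq:disk}, $z_j$ solves the same Dirichlet problem, so coercivity gives $\hat z_j=z_j$. Hence $\sum_ac_{aj}\Psi_a=v_j+z_j$ on $D_j'$. By Proposition \ref{prop:disk}, this has the stated form near $p_j$.
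\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
\step{Reduction to divergence form.} We follow \cite[Section 8]{CW}. Choose $c$ with $\widetilde V+c>0$, and solve $(\widetilde K+c)p=0$ with $p=1$ on $\partial B_1$. The maximum principle and Harnack's inequality give $p>0$. Schauder estimates, or $W^{1,q}$ estimates if $k=0$, give $p\in C^{k,1/2}(\overline{B_1})\cap W^{1,4n}(B_1)$. The functions $\Psi_a/p\in H_0^1(B_1)$ satisfy
\[
-\dv\bigl(p^2(I+\Theta)\nabla(\Psi_a/p)\bigr)=(c+E_a)\,p^2\,(\Psi_a/p).
\]
By the Dacorogna--Moser theorem \cite[Theorem 1]{DM}, for every $k\ge0$ a positive function of mean one in $C^{k,1/2}(\overline{B_1})$ is the Jacobian determinant of a diffeomorphism $\Xi$ of $\overline{B_1}$ with $\Xi,\Xi^{-1}\in C^{k+1,1/2}$. Apply this to a constant multiple of $p^2$, and set
\[
A=\bigl(D\Xi\,(I+\Theta)\,D\Xi^T\bigr)\circ\Xi^{-1},\qquad
u(\cdot,t)=\sum_ae^{-(c+E_a)t}\,(\Psi_a/p)\circ\Xi^{-1}.
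\]
The matrix $A$ is symmetric, uniformly elliptic and of class $C^k$. A change of variables in the weak formulation shows that $(\Psi_a/p)\circ\Xi^{-1}$ is a Dirichlet eigenfunction of $-\dv(A\nabla)$ with eigenvalue $c+E_a$. So $u$ solves \eqref{eq:heat}.

\step{The limit and the singular disks.} The lowest of these eigenvalues is $c+E_m$, and $H_m=P$. So $\Phi=(\Psi_m/p)\circ\Xi^{-1}$ has the leading polynomial $p(0)^{-1}P\circ D\Xi(0)^{-1}$ at $x_0=\Xi(0)$. This proves (1).

Let $t_1=\omega^{-1}\log(1/\theta)$. Then $e^{-E_ajt_1}=\eps_j^{-m}c_{aj}$, so $u(\Xi(\cdot),jt_1)$ is a constant multiple of $p^{-1}\sum_ac_{aj}\Psi_a$. By Proposition \ref{prop:fixed}, this function is $O(f_j^2)$ near $p_j$. Hence, on the image under $\Xi$ of a small disk in $\{f_j=0\}\cap D_j'$, the function $u(\cdot,jt_1)$ vanishes and is differentiable with zero gradient. These images converge to $x_0$, which proves (2). The last assertion of the theorem follows because $k_m\to\infty$ by \eqref{eq:km}.
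\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps, Vol. I}, Birkh\"auser, 1985.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CF} L. A. Caffarelli and A. Friedman, \emph{Partial regularity of the zero-set of solutions of linear and superlinear elliptic equations}, J. Differential Equations 60 (1985), 420--433.

\bibitem{CW} X. Chen and J. Wang, \emph{Singular sets of homogeneous Dirichlet heat flows at large time}, arXiv:2611.05053.

\bibitem{DM} B. Dacorogna and J. Moser, \emph{On a partial differential equation involving the Jacobian determinant}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 1--26.

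\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GN} S. M. Gusein-Zade and N. N. Nekhoroshev, \emph{On $A_k$-singularity on a plane curve of fixed degree}, arXiv:math/9906147.

\bibitem{HKM} M. Hallgren, R. Koirala and Z. Ma, \emph{Structure theory of parabolic nodal and singular sets}, arXiv:2511.11570.

\bibitem{Han} Q. Han, \emph{Singular sets of solutions to elliptic equations}, Indiana Univ. Math. J. 43 (1994), 983--1002.

\bibitem{HHL} Q. Han, R. Hardt and F.-H. Lin, \emph{Geometric measure of singular sets of elliptic equations}, Comm. Pure Appl. Math. 51 (1998), 1425--1443.

\bibitem{HHHN} R. Hardt, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and N. Nadirashvili, \emph{Critical sets of solutions to elliptic equations}, J. Differential Geom. 51 (1999), 359--373.

\bibitem{HJ1} Y. Huang and W. Jiang, \emph{Volume estimates for singular sets and critical sets of elliptic equations with H\"older coefficients}, arXiv:2309.08089.

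\bibitem{HJ2} Y. Huang and W. Jiang, \emph{The nodal sets of solutions to parabolic equations}, arXiv:2406.05877.

\bibitem{JW} W. Jiang and J. Wang, \emph{Geometric sets of elliptic equations with Dini coefficients}, arXiv:2609.17224.

\bibitem{NV} A. Naber and D. Valtorta, \emph{Volume estimates on the critical sets of solutions to elliptic PDEs}, Comm. Pure Appl. Math. 70 (2017), 1835--1897.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\bibitem{CV} \emph{Sets of critical values and a conjecture of Yomdin}, preprint, arXiv:2612.45652.

\end{thebibliography}

\end{document}
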